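\documentclass[a4paper,fleqn,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\div}{{\rm div\,}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{{\bf x}}
\newcommand{\e}{{\bf e}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{On singularities of Maxwell-Stefan diffusion\\ in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The isobaric, isothermal Maxwell-Stefan equations are locally wellposed if the Gibbs energy is strongly convex and the diffusivities are positive. We show that smooth, uniformly positive solutions can become discontinuous in finite time already in one space dimension. This happens for an ideal mixture of three species whose composition-dependent diffusivities have ratios arbitrarily close to one, and for a non-ideal mixture of six species with constant diffusivities. In higher dimensions the same mixtures become singular along a hypersurface. In every dimension, therefore, the thermodynamic structure guarantees global smooth solutions for binary mixtures only.
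\end{abstract}

\section{Introduction}
In a concentrated mixture each species is dragged along by the others, and may well move against its own concentration gradient. The Maxwell-Stefan equations describe this by balancing thermodynamic driving forces against friction between pairs of species. Two kinds of material data enter, the Gibbs energy and the binary diffusivities. In liquids the former is usually non-ideal and the latter depend on the composition.

Bothe \cite{B11} proved local-in-time wellposedness for every strongly convex Gibbs energy. He also noted that solutions are bounded and dissipate the Gibbs energy, and pointed to global existence as the next question. Most later work concerns ideal mixtures with constant diffusivities, for which global weak solutions \cite{JS}, weak-strong uniqueness \cite{HJT} and partial regularity \cite{BRZ} are known. Global strong solutions for large data were obtained recently for three classes of ideal mixtures: ternary ones with constant diffusivities \cite{Btern}, those with additive frictions \cite{Badd}, and those in the affine Darken class \cite{Bdark}. General composition-dependent diffusivities and non-ideal driving forces are left open in \cite{Bdark}.

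For parabolic systems without physical structure, singularities are known to occur. Quasilinear examples were given in dimensions $N\ge3$ by Star\'a, John and Mal\'y \cite{SJM}, and for $N=2$ with four unknowns by Mooney \cite{M1}. The case of two unknowns in the plane, in particular that of one complex equation, is posed as an open problem in \cite{M2}. For $N=1$, Auscher, Egert and Kosmala \cite{AEK} recently found singular solutions of \emph{linear} equations with rough complex coefficients. We do not know of an earlier example for a system $u_t=(A(u)u_y)_y$ with smooth $A$, let alone one of Maxwell-Stefan form.

We prove that the solution from \cite{B11} need not be global, even for $N=1$. Composition-dependent diffusivities alone can cause blow-up, with the least possible number of three species (Theorem~\ref{T1}). So can non-ideality alone (Theorem~\ref{T2}). The constitutive functions are polynomials in both cases. Along the way we answer the question from \cite{M2}.

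The singular solutions rotate in composition space while they concentrate. We take this spiraling ansatz from \cite{M2}, and from \cite{SJM,M1} the device of reading the coefficients as functions of the solution. The main tasks are to make the modulus of the spiral monotone, to generate it from a convex energy, and to imitate a variable mobility with constant frictions.

\section{The Isobaric, Isothermal Model}
We set $c_{\rm tot}=RT=1$. The molar fractions $\x=(x_1,\ldots,x_n)$ lie in the open simplex $\cD$, with tangent space $E=\{\e\}^\perp$, $\e=(1,\ldots,1)$. The Maxwell-Stefan equations are
\begin{equation}\label{MS}
\partial_tx_i+\div{\bf J}_i=0,\quad
x_i\nabla\mu_i=-\sum_{j\ne i}f_{ij}(\x)(x_j{\bf J}_i-x_i{\bf J}_j),\quad
\sum_i{\bf J}_i=0 .
\end{equation}
The frictions $f_{ij}=f_{ji}$ are the reciprocals of the Maxwell-Stefan diffusivities. The molar Gibbs energy and the chemical potentials are
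\[
g(\x)=\sum_ix_i\ln x_i+g^E(\x),\qquad \mu_i=g(\x)+g'(\x)(\e_i-\x),
\]
and the mixture is \emph{ideal} if $g^E=0$. We call the data \emph{admissible} if $f_{ij}$ and $g^E$ are smooth on $\overline\cD$, $f_{ij}>0$ on $\overline\cD$, and $g$ is strongly convex, i.e.\ $g''$ is positive definite on $E$. This is the setting of \cite[Theorem~1]{B11}: with $c=\sum_ic_i$, the function $G({\bf c})=c\,g({\bf c}/c)+\frac12(c-1)^2$ is strongly convex on $(0,\infty)^n$, and $\partial_iG=\mu_i$ on $\cD$.

Multiply the force balance by $h_i/x_i$ and sum over $i$. For $h=\x$ both sides vanish, by the Gibbs-Duhem relation. For $h\in E$ we get $B{\bf J}=-g''\nabla\x$, where $B$ is the positive definite form $\sum_{i<j}f_{ij}x_ix_j(h_i/x_i-h_j/x_j)^2$ on $E$. Hence \eqref{MS} is a system
\begin{equation}\label{QL}
\partial_tu=\div(A(u)\nabla u),
\end{equation}
where $A$ is smooth on an open convex set $O$ and has its spectrum in the open right half-plane. These properties are assumed whenever we refer to \eqref{QL}.

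Let $\Omega=\{{\bf y}\in\R^N:|{\bf y}|<2\}$. We say that \eqref{QL} \emph{blows up in dimension $N$} if there are $T>0$ and a solution $u$ with homogeneous Neumann, i.e.\ no-flux, boundary conditions such that
\begin{enumerate}[label=(\roman*)]
\item $u$ is smooth on $([0,T]\times\overline\Omega)\setminus\{t=T,\,|{\bf y}|=1\}$, with values in a compact subset of $O$;
\item $0<\limsup_{t\to T}(T-t)^{1/2}\|\nabla u(t)\|_\infty<\infty$;
\item $u(t,{\bf y})$ has no limit as $t\to T$ if $|{\bf y}|=1$, and $u(T,{\bf y})$ has no limit as $|{\bf y}|\to1$.
\end{enumerate}
Then $u$ is the unique strong solution for its initial value, and its maximal time of existence is $T$.

\medskip\noindent
{\bf Example (Binary systems).} For $n=2$ and admissible data, $x=x_1$ solves a scalar equation with the positive diffusivity $x(1-x)g''(x)/f_{12}(x)$. By the maximum principle and the scalar theory in \cite{LSU}, solutions with values in $\cD$ stay smooth for all time. So at least three species are needed for blow-up.

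\section{Spiraling Solutions}
Let $\Pi=\{(t,y)\in\R^2:t\le0\}\setminus\{(0,0)\}$ and $S(t,y)=(\lambda^2t,\lambda y)$ with $\lambda>1$. A \emph{singular solution} of \eqref{QL} is a smooth solution $v:\Pi\to O$ which is even in $y$, satisfies $v\circ S=v$, and is constant neither on $\{y=0\}$ nor on $\{t=0\}$. Proposition~\ref{Ploc} will show that its existence implies blow-up.

We look for $v$, and for its flux $J$, in the form
\begin{equation}\label{ansatz}
v=(-t)^{i\omega}U(\xi),\quad J=-(-t)^{i\omega-1/2}F(\xi),\quad \xi=y/\sqrt{-t},
\end{equation}
with $\omega>0$, $U$ even and $F$ odd. Then $\lambda=e^{\pi/\omega}$, and $v_t+J_y=0$ becomes
\begin{equation}\label{prof}
F'=\tfrac\xi2U'-i\omega U .
\end{equation}
The rotation is needed: if $\omega=0$ and $F=A(U)U'$, then $F(0)=0$ forces $F\equiv0$.

For scalar $U\neq0$ and $\xi>0$ put $\zeta=2F/(\xi U)$ and $\kappa=\xi U'/U$, and let a dot denote the derivative in $\tau=\ln\xi$. Then \eqref{prof} reads
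\begin{equation}\label{path}
\kappa=\frac{\dot\zeta+\zeta+2i\omega}{1-\zeta}.
\end{equation}
Conversely, any path $\zeta(\tau)\ne1$ determines $\kappa$, and hence a solution $(U,F)$ of \eqref{prof} up to a constant factor. All conditions imposed on paths below are open in $(\zeta,\dot\zeta)$ and convex in $\dot\zeta$. Corners can therefore be rounded off, and it suffices to construct piecewise smooth paths. Let $Q=\{\Re\zeta<0<\Im\zeta\}$.

\begin{lem}\label{Lheat}
For every $\omega>0$ there is a path $\zeta_*:\R\to Q$ with $\kappa=\frac12\xi^2\zeta_*$ and $|\zeta_*|\to\infty$ as $\xi\to0$. For large $\xi$, $\kappa$ is a smooth function of $\xi^{-2}\geq 0$ with
\begin{equation}\label{asym}
\kappa=2i\omega-(8\omega^2+4i\omega)\xi^{-2}+O(\xi^{-4}).
\end{equation}
If a path equals a translate $\zeta_*(\cdot+\tau_0)$ for large $\tau$, then $v$ is smooth up to $t=0$ for $y\neq0$, and $v(0,y)$ is a nonzero multiple of $|y|^{2i\omega}$.
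\end{lem}
\begin{proof}
The function
\[
v(t,y)=\int_0^\infty k^{-2i\omega}(y-2kt)\,e^{-ky+k^2t}\,dk
\]
is smooth on $\Pi\cap\{y\ge0\}$, solves the heat equation, and has the form \eqref{ansatz} there with $F=U'$. Since $v(0,y)=\Gamma(1-2i\omega)y^{2i\omega}$, Taylor expansion in $t$ gives \eqref{asym}. In particular $Z=U'/U$ lies in $Q$ for large $\xi$. It satisfies
\[
Z'=-i\omega+Z(\xi/2-Z).
\]
Suppose that $Z\in Q$ on $(\xi_0,\infty)$, where $\xi_0\ge0$. Then $|U|$ decreases on this interval, so $Z(\xi_0)$ is finite. If $Z(\xi_0)$ were real, then $\Im Z'(\xi_0)=-\omega<0$. If $Z(\xi_0)=i\eta$ with $\eta>0$, then $\Re Z'(\xi_0)=\eta^2>0$. Both contradict $Z\in Q$ to the right of $\xi_0$. Hence $Z\in Q$ on $[0,\infty)$, and we take $\zeta_*=2Z/\xi$. A translation of the path only rescales $y$.
\end{proof}

\begin{prop}\label{Pscalar}
For every $\eps\in(0,\frac14)$ there is a smooth $a:[0,\infty)\to\C\setminus\{0\}$ with $|\arg a|<\eps$, constant near $0$ and near $\infty$, such that $u_t=(a(|u|)u_y)_y$ has a singular solution of the form \eqref{ansatz}.
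\end{prop}
\begin{proof}
We construct a path in $\C\setminus\{0,1\}$ with
\begin{equation}\label{cone}
|\arg(\kappa/\zeta)|<\eps,\qquad \Re\kappa<0 .
\end{equation}
It is convenient to use $\chi=\zeta/(1-\zeta)=|\chi|e^{i\vartheta}$. For real $\gamma$,
\begin{equation}\label{chi}
\Re(e^{-i\gamma}\zeta)<0\iff\cos(\vartheta-\gamma)+|\chi|\cos\gamma<0 .
\end{equation}
The point $\zeta=-2i\omega$ corresponds to some $\chi_0$ with $|\chi_0|\le2\omega$ and $\vartheta_0\in(\pi,\frac{3\pi}2)$. Along $\zeta_*$ the modulus $|\chi|$ passes from $1$ to $0$, so this path contains a point $\chi_1$ with $|\chi_1|=\frac12$. As $\zeta_*\in Q$, we have $\vartheta_1\in(\frac{2\pi}3,\pi)$.

Join $\chi_0$ to $\chi_1/2$ by the spiral $\chi=\chi_0\exp(\sigma e^{-i\gamma})$, $\sigma\geq0$, where
\[
\tan\gamma=(\vartheta_0-\vartheta_1)\big/\ln\frac1{4|\chi_0|}.
\]
Fix $\omega$ so small that $0<\gamma<\eps$. Then \eqref{chi} holds at the initial point, where $\Re(e^{-i\gamma}\zeta)=-2\omega\sin\gamma$. It holds at the end point since $-\frac12+\gamma+\frac14<0$. It holds in between because $\vartheta-\gamma\in(\frac\pi2,\frac{3\pi}2)$, which makes the expression on the right of \eqref{chi} convex in $\sigma$. Continue from $\chi_1/2$ to $\chi_1$ along the ray, where \eqref{chi} holds with $0$ in place of $\gamma$. If both arcs are traversed with $|\dot\chi/\chi|=K$, then \eqref{path} gives $\kappa=Ke^{-i\gamma}\zeta+O(1)$ and $\kappa=K\zeta+O(1)$, respectively. So \eqref{cone} holds for large $K$. From $\chi_1$ on we follow a translate of $\zeta_*$, which also satisfies \eqref{cone}.

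Near $\xi=0$ take the even solution of \eqref{prof} with $F=e^{i\gamma}U'$ and $U(0)=1$. It has $\zeta\to-2i\omega$ as $\xi\to0$ and $\kappa=\frac12\xi^2e^{-i\gamma}\zeta$, so \eqref{cone} holds on a small interval $(0,\xi_0]$. All inequalities being strict, we may start the spiral at the end point of this piece instead of $\chi_0$.

The resulting profile satisfies $F=aU'$ with $a=\xi^2\zeta/(2\kappa)$. This coefficient is constant near $\xi=0$, and real and constant for large $\xi$. By \eqref{cone}, $|\arg a|<\eps$ and $|U|'<0$ for $\xi>0$. Hence $a$ is a smooth function of $|U|$, which we extend by its two constant values.
\end{proof}

\noindent
{\bf Example (Ternary systems).} Let $n=3$ and $g^E=0$. The force balance reads $\partial_y\x=-K_f(\x){\bf J}$ with $(K_f(\x)h)_i=\sum_jf_{ij}(x_jh_i-x_ih_j)$. If all $f_{ij}=1$, then $K_f$ is the identity on $E$. At $\x=\e/3$, the operator $K_f$ is symmetric with quadratic form $\frac13\sum_{i<j}f_{ij}(h_i-h_j)^2$, and every quadratic form on the plane $E$ arises from some $f\in\R^3$. Fix a real-linear isometry $\iota:\C\to E$. There is then a $\delta>0$ such that $f\mapsto K_f(\x)\iota p$ maps $\R^3$ onto $E$ whenever $|p|=1$ and $|\x-\e/3|\le2\delta$. The least-norm solution $\hat f(\x,p)$ of $K_{\hat f}(\x)\iota p=\iota(ip)$ is smooth and bounded by an absolute constant $C_0$.

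Take $a$ and $v$ from Proposition~\ref{Pscalar}. Since $|U|''(0)=-\omega\sin\gamma<0$, and smooth even functions are smooth in $\xi^2$ \cite{Wh}, $\zeta$ is a smooth function of $|U|$ up to $|U|=1$. Put $p(u)=u\zeta/|u\zeta|$ and
\[
f_{ij}(\x)=\Re\frac1{a(|u|)}+\hat f_{ij}(\x,p(u))\,\Im\frac1{a(|u|)},\qquad \x=\e/3+\delta\,\iota u .
\]
The second term vanishes near and inside the circle $|u|=\lim_{\xi\to\infty}|U|$. We extend it slightly beyond $|u|=1$ and cut it off there. Then $f_{ij}$ is smooth on $\overline\cD$ and
\begin{equation}\label{ratio}
|f_{ij}-\Re a^{-1}|\le C_0\tan\eps\;\Re a^{-1}.
\end{equation}
As $av_y$ is a real multiple of $p(v)$, we have $K_f\,\iota(av_y)=\iota v_y$. So for small $\eps$ the data are admissible, and $\x=\e/3+\delta\,\iota v$ is a singular solution of \eqref{MS}.

\section{Spirals Driven by a Convex Energy}
With constant frictions the rotation has to come from the Gibbs energy. In Section~\ref{Smain}, a scaling limit of \eqref{MS} will lead to the system
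\begin{equation}\label{limit}
u_t=\big(\theta^{-1}(\nabla H(u))_y\big)_y,\qquad
\theta_t=\big((1-\theta^{-1})(\theta-\Lambda(u))_y\big)_y
\end{equation}
for $u\in\C^2=\R^4$ and $\theta>1$. Its diffusion matrix is block triangular, so it is of type \eqref{QL} if $H$ is strongly convex. We use the following standard extension argument; cf.\ \cite{AM}.

\begin{lem}\label{Lext}
Let $h$ be smooth near a compact set $\Sigma\subset\R^d$. Assume that $h''>0$ on $\Sigma$ and that $h(p)-h(q)-h'(q)(p-q)>0$ for all $p\ne q$ in $\Sigma$. Then $h$ agrees near $\Sigma$ with a smooth strongly convex function on $\R^d$.
\end{lem}
\begin{proof}
By compactness there are $c>0$ and a compact neighborhood $\mathcal N$ of $\Sigma$ with $h(p)\ge h_q(p):=h(q)+h'(q)(p-q)+c|p-q|^2$ for $p,q\in\mathcal N$. The function $h_1=\sup_{q\in\mathcal N}h_q$ equals $h$ on $\mathcal N$, and $h_1-c|\cdot|^2$ is convex. Take $\eta h+(1-\eta)h_2$, where $\eta$ is a cutoff supported in the interior of $\mathcal N$ and equal to $1$ near $\Sigma$, and $h_2$ is a sufficiently fine mollification of $h_1$.
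\end{proof}

\begin{prop}\label{Pconvex}
There are smooth $H,\Lambda:\C^2\to\R$, with $H$ strongly convex, such that \eqref{limit} has a singular solution $u=v=(-t)^{i\omega}U(\xi)$, $\theta=\Theta(\xi)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $H$ and $\Lambda$ are invariant under $u\mapsto e^{i\varphi}u$ near the range of $v$, and $|U_1|'<0$ for $\xi>0$.
\item For large $\xi$, $\Theta$ is constant, $U_2=0$, and $U_1$ belongs to a translate of $\zeta_*$. Near such $U(\xi)$, $\Lambda$ is constant and $H=c_0+c_1|u_1|^2+c_2|u_2|^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $(u,w)=\bar u_1w_1+\bar u_2w_2$. We first construct $U,F$ solving \eqref{prof} and even functions $W$ and $\Theta>0$ with
\begin{equation}\label{W}
W'=\Theta F,\qquad \Im(U,W)=0 .
\end{equation}
Afterwards we find $H$ with $\nabla H(U)=W$. The second relation in \eqref{W} is forced by the invariance of $H$.

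\smallskip\noindent
\emph{Step 1: the core $|\xi|\le1$.} Here $\Theta=1$. Choose an odd $V\in C_c^\infty((-1,1);\C)$ with $V=\xi e^{-i\xi^2}$ near $0$ and
\[
I:=\int_0^1\xi\,\Im(\bar VV')\,d\xi>0 .
\]
For the latter, let the phase of $V$ increase sufficiently away from $0$. For $\eps\ge0$ put
\[
U_2=\sqrt\eps\,V',\quad F_2=\sqrt\eps\,\big(\tfrac\xi2V'-(\tfrac12+i\omega)V\big),\quad W_2=\int_{-1}^\xi F_2 .
\]
These functions have compact support in $(-1,1)$ and satisfy \eqref{prof}. Write $\Im(\bar U_2W_2)=\eps D$. With $r=2-\xi^2$ and a large constant $M$, define the first component by
\begin{gather*}
U_1=r+i\sigma,\qquad F_1=\tfrac\xi2U_1-(\tfrac12+i\omega)\int_0^\xi U_1,\qquad W_1=M+\int_0^\xi F_1,\\
\sigma\,\Re W_1=r\,\Im W_1+\eps D .
\end{gather*}
Then \eqref{prof} and \eqref{W} hold. This is a regular initial value problem for $(\int_0^\xi\sigma,W_1)$. For small $\eps,\omega$ its solution exists near $[-1,1]$, has the right parity and depends smoothly on $(\eps,\omega)$.

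Let $\omega=0$ for the moment. Then $\Re F_1=-\xi^3/3$ and $\Re W_1=M-\xi^4/12$. The equation for $\sigma$ is a linear Volterra equation, which gives $\sigma=\eps M^{-1}(D+O(M^{-1}))$ in $C^2$. Also $D(1)=0$, and integration by parts shows $\int_0^1D=-I/2$. Therefore
\begin{equation}\label{signs}
\begin{aligned}
\Im(\bar U_1F_1)(1)&=\eps M^{-1}\big(I/4+O(M^{-1})\big)>0,\\
\Im(U(0),U''(0))&=\eps\big(-6+O(M^{-1})\big)<0
\end{aligned}
\end{equation}
for large $M$ and $\eps>0$. We fix $M$, then a small $\eps>0$, and finally a small $\omega>0$, so that the signs in \eqref{signs} persist. Comparison with the case $\eps=\omega=0$ shows that, on $[0,1]$, $|U_1|$ has negative derivative with respect to $s=\xi^2$ and $|W_1|\ge|W_1(1)|$, and that $\Re(\bar U_1F_1)(1)<0$.

\smallskip\noindent
\emph{Step 2: convexity in the core.} Regard $U,W$ as smooth functions of $s\in[0,1]$. Put $P(s_1,s_2)=(U(s_1),W(s_2))$, which is positive on the diagonal and nowhere zero. Define $h$ by $dh=\Re(dU,W)$. If a function $H$ takes the value $h(s)$ and the gradient $e^{i\varphi}W(s)$ at $e^{i\varphi}U(s)$, then for $p=e^{i\varphi}U(s_1)$ and $q=U(s_2)$,
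\begin{equation}\label{breg}
H(p)-H(q)-H'(q)(p-q)=b+|P|\big(1-\cos(\varphi-\arg P)\big).
\end{equation}
Here, with $\beta=\partial_1\partial_2|P|$,
\[
b=h(s_1)-h(s_2)+P(s_2,s_2)-|P(s_1,s_2)|=\int_{s_2}^{s_1}\!\!\int_{s_2}^{s}\beta(s,s')\,ds'\,ds .
\]
We claim that $b\ge c(s_1-s_2)^2$ with $c>0$.

By \eqref{prof}, $\partial_sW(0)=-\frac{i\omega}2U(0)$. Hence $\beta(s_1,0)=0$ if $\omega=0$, and
\[
\beta(s_1,s_2)=s_2\,\beta_1(s_1,s_2)+\omega\,\beta_2(s_1)
\]
with $\beta_1,\beta_2$ continuous in all variables and in $(\eps,\omega)$. For $\eps=\omega=0$ we have $P=(2-s_1)(M-s_2^2/12)$ and $\beta_1=\frac16$, so we may assume $\beta_1\ge\frac17$. On the diagonal, \eqref{W} gives $\beta=\Re\partial_1\partial_2P-(\Im\partial_2P)^2/P$. Thus
\[
\beta_2(0)=-\tfrac14\Im(U(0),U''(0))+O(\omega),
\]
with primes still denoting derivatives in $\xi$. By \eqref{signs} there is an $s_0>0$, independent of small $\omega$, such that $\beta_2>0$ on $[0,s_0]$. For small $\omega>0$ it follows that $\beta>0$ where $|s_1-s_2|\le s_0/2$, because there $s_1\le s_0$ or $s_2\ge s_0/2$. Where $|s_1-s_2|\ge s_0/2$, the bound $\beta\ge s_2/7-C\omega$ gives $b>0$ for small $\omega$. This proves the claim.

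Since $\arg P=O(|s_1-s_2|)$, the right-hand side of \eqref{breg} is at least $c'|p-q|^2$ with $c'>0$.

\smallskip\noindent
\emph{Step 3: continuation to $\xi=\infty$.} For $\xi\geq1$ the second components are zero. Near $\xi=1$, \eqref{W} says that $W_1=RU_1$ with $R>0$ and $\dot R+R\kappa=\frac12\xi^2\Theta\zeta$, where $\zeta,\kappa$ refer to $U_1$. Equivalently,
\begin{equation}\label{RT}
\Theta=\frac{2R\,\Im\kappa}{\xi^2\,\Im\zeta},\qquad
\frac{\dot R}R=\frac{\Im\kappa\;\Re\zeta}{\Im\zeta}-\Re\kappa .
\end{equation}
By Step 1 we have $\zeta\in Q$ and $\Re\kappa<0$ at $\xi=1$, and then $\kappa\in Q$ since $\Theta=1$. For any continuation of the path with $\zeta,\kappa\in Q$, the equations \eqref{RT} define $R,\Theta>0$ such that \eqref{W} holds, and $|U_1|'<0$, $|W_1|'<0$.

If $\zeta\in Q$, then
\[
(\zeta+2i\omega)(1-\bar\zeta)=\zeta-|\zeta|^2+2i\omega(1-\bar\zeta)\in Q .
\]
By \eqref{path}, every compact arc in $Q$ therefore has $\kappa\in Q$ when traversed slowly enough. In this way we connect to a translate $\zeta_*(\tau+\tau_0)$. Along the latter, $R$ and $\Theta=\Theta_0$ are constant.

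The second equation in \eqref{limit} will require
\begin{equation}\label{mean}
\int_0^\infty\xi\,\Theta'(\xi)\,d\xi=0 .
\end{equation}
To achieve this, replace the tail by $\zeta_*(\tau+\tau_0+\alpha\eta(\tau-\tau_1))$. Here $|\alpha|\le1$, $\tau_1$ is large, and $\eta$ is smooth and nondecreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. With $k=e^{-2(\tau+\tau_0+\alpha\eta)}$, \eqref{path} and \eqref{asym} yield
\[
\zeta=4i\omega k+O(k^2),\quad \Re\kappa=-8\omega^2k+O(k^2),\quad \Im\kappa=2\omega+O(k).
\]
Hence $\kappa\in Q$, and \eqref{RT} gives $\Theta=\Theta_0e^{2\alpha\eta}(1+o(1))$ uniformly as $\tau_1\to\infty$. After integration by parts, the integral in \eqref{mean} is seen to equal
\[
\Theta_0e^{\tau_1}\Big(\int_0^1e^\tau\,d\big(e^{2\alpha\eta(\tau)}\big)+o(1)\Big).
\]
It has opposite signs for $\alpha=\pm1$, so it vanishes for some $\alpha$.

\smallskip\noindent
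\emph{Step 4: the functions $H$ and $\Lambda$.} Since $|U_1|$ is monotone, there are smooth functions $\Psi,\Phi$ with $\Psi(e^{i\varphi}U_1)=e^{i\varphi}U_2$ and $\Phi(e^{i\varphi}U_1)=e^{i\varphi}W_2$, vanishing for $|u_1|\le\varrho_1:=|U_1(1)|$. Let $\Sigma$ be the graph of $\Psi$ over the disc $|u_1|\le|U_1(0)|$. It contains the range of $v$, and consists of the core part and the flat disc $|u_1|\le\varrho_1$.

For $\xi\ge1$ write $|W_1|=w(|U_1|)$. For large $\xi$ the function $w$ is linear, and we continue it linearly to $0$. Then $w'>0$ on $[0,\varrho_1]$. Regard $h$ as a function of $\varrho=|u_1|$ and continue it to $[0,\varrho_1]$ by $h'=w$. Extend $h,\Psi,\Phi$ beyond the disc, keeping their rotational symmetry, and put
\[
H_0(u)=h(|u_1|)+\Re\big(\overline{\Phi(u_1)}\,(u_2-\Psi(u_1))\big)+K|u_2-\Psi(u_1)|^2 .
\]
Then $\nabla H_0(U)=W$. Indeed, the $u_2$-components agree, and the components tangent to $\Sigma$ agree by the definition of $h$ and by \eqref{W}.

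We check the hypotheses of Lemma~\ref{Lext}. The strict inequality holds in the core by Step 2, and in the flat disc because $w'>0$. For a mixed pair, the left-hand side of \eqref{breg} is at least
\[
b=H_0(p)-H_0(q)+(q,\nabla H_0(q))-|(p,\nabla H_0(q))| .
\]
Let $\varrho<\varrho_1$ be the modulus of the flat point. If this point is $p$, then $\partial_\varrho b=w(\varrho)-|W_1(s_2)|<0$. If it is $q$, then $\partial_\varrho b=w'(\varrho)(\varrho-|p_1|)<0$. As $b\ge0$ at $\varrho=\varrho_1$ by Step 2, we get $b>0$. The Hessian of $H_0$ is positive on the tangent planes of $\Sigma$, by Step 2 and $w'>0$. It is thus positive definite on $\Sigma$ for large $K$. Lemma~\ref{Lext} now yields $H$.

Multiply $H,W,\Theta$ by a constant so that $\Theta>1$. Define $\ell$ by $\ell(0)=0$ and $(1-\Theta^{-1})\ell'=\int_0^\xi\frac z2\Theta'(z)\,dz$. By \eqref{mean}, $\Theta-\ell$ is constant for large $\xi$, and it is constant in the core. Hence $\Theta-\ell=\Lambda(U)$ for a smooth function $\Lambda$ of $|u_1|$, and the second equation in \eqref{limit} holds. Smoothness on $\Pi$ follows from Lemma~\ref{Lheat}, and (a), (b) hold by construction.
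\end{proof}

\section{Inversion of the Linearized Operator}
We need to perturb singular solutions and to fit them into a bounded domain. Let $v$ be a singular solution of \eqref{QL} and
\[
L\phi=\phi_t-\big(A(v)\phi_y+(A'(v)\phi)\,v_y\big)_y .
\]
We use the classical theory of Petrovskii-parabolic linear systems with smooth coefficients \cite{Am,Ei,LSU}: local $L^p$- and Schauder estimates, smoothness of distributional solutions, solvability of the Cauchy and Neumann problems with zero initial value in $W^{2,1}_p$, and Gaussian bounds for the fundamental solution. Fix $p>N+2$, so that $W_p^{2,1}$-functions and their spatial gradients are H\"older continuous.

Put $\rho=(y^2-t)^{1/2}$, $\cA=\{t<0,\ 1\le\rho<\lambda\}$ and, for $k\in\mathbb Z$,
\[
[\phi]_k=\|\phi\circ S^k\|_{W^{2,1}_p(\cA)},\qquad [q]_k'=\lambda^{2k}\|q\circ S^k\|_{L^p(\cA)} .
\]
For $z\in\C$ let $X^z$ consist of all $\phi\in W^{2,1}_{p,\rm loc}(\Pi)$ with $\phi\circ S=\lambda^z\phi$, and $Y^z$ of all $q\in L^p_{\rm loc}(\Pi)$ with $q\circ S=\lambda^{z-2}q$. For real $\nu$ let $X_\nu$ and $Y_\nu$ be the subspaces of the same local spaces with finite norms $\sup_k\lambda^{-k\nu}[\phi]_k$ and $\sup_k\lambda^{-k\nu}[q]'_k$. The next proof adapts the Fourier-Laplace method for periodic ends; cf.\ \cite{Ta}.

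\begin{lem}\label{Llin}
$L:X^0\to Y^0$ is a Fredholm operator, and $L:X_\nu\to Y_\nu$ has a bounded right inverse $\mathcal R$ for some $\nu\in(0,1)$.
\end{lem}
\begin{proof}
Let $\Xi$ be the positive definite solution of $\Xi A(v)+A(v)^T\Xi=2\,{\rm Id}$. By scaling, $|v_y|+|\Xi_y|\le C/\rho$ and $|\Xi_t|\le C/\rho^2$. So for decaying solutions of $L\phi=q$, the energies $E_j(t)=\int\rho^{2j}\phi\cdot\Xi\phi\,dy$ satisfy
\begin{equation}\label{energy}
E_j'\le C_jE_{j-1}+\int\rho^{2j+2}|q|^2dy,\qquad E_{-1}\le E_0/|t| .
\end{equation}
We may assume $C_0=j_0-\frac12$ with an integer $j_0\geq 1$. We claim that $L:X^{z_0}\to Y^{z_0}$ is bijective for $z_0=-j_0-1$.

If $\phi\in X^{z_0}$ and $L\phi=0$, then $|t|^{C_0}E_0(t)$ is nonincreasing by \eqref{energy}. By homogeneity its value at $\lambda^2t$ is $\lambda^{-2}$ times its value at $t$. Hence $\phi=0$.

Next let $q\in L^p$ be supported in $\cA$, and solve $L\phi=q$ with $\phi=0$ for $t\le-\lambda^2$. Then $E_0\le C|t|^{-C_0}\|q\|_p^2$. By induction, $E_j\le C_j'\|q\|^2_p$ for every $j\ge j_0$. The local $L^p$-estimate gives $[\phi]_k\le C_j''\lambda^{-k(j+1/2)}\|q\|_p$ for all $k$. Taking $j=j_0$ and $j=j_0+1$, we obtain $[\phi]_k\le C\lambda^{kz_0-|k|/2}\|q\|_p$. So $\sum_k\lambda^{-kz_0}\phi\circ S^k$ converges to an element of $X^{z_0}$ whose image under $L$ equals $q$ on $\cA$. This proves the claim.

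The operators $\rho^{-z}L\rho^z:X^0\to Y^0$ depend polynomially on $z$ and differ from each other by compact terms of lower order. Hence they are Fredholm. By the analytic Fredholm theorem, $L:X^z\to Y^z$ is invertible for $z$ outside a discrete set. This set has period $2\pi i/\ln\lambda$, so it misses a strip $|\Re z-\nu|\le\eta$ with $\nu\in(0,1)$ and $\eta>0$.

For $q$ supported in $\cA$, let $q_z\in Y^z$ equal $q$ on $\cA$, and let $\phi_z=L^{-1}q_z\in X^z$. The mean value $\phi$ of $\phi_z$ over one period of the line $\Re z=\nu$ solves $L\phi=q$. By Cauchy's theorem the line can be moved to $\Re z=\nu\pm\eta$, which gives $[\phi]_k\le C\lambda^{k\nu-\eta|k|}\|q\|_p$. For general $q\in Y_\nu$, apply the rescaled construction to the restriction of $q$ to each $S^l\cA$ and sum over $l$. Finally take real parts.
\end{proof}

Now let $A=A_{\pi,\eps}$ depend on a constitutive function $\pi\in C^5(\mathcal C)$, where $\mathcal C$ is a convex body, and possibly on a real parameter $\eps$. We assume that this dependence is $C^1$, with values in the $C^3$-functions on a neighborhood of the range of $v$, and that $A$ is smooth if $\pi$ is. Restrict $X^0,Y^0$ to even functions. We call a pair $(v,\pi)$, with $v$ a singular solution, \emph{transversal} if the derivative of
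\[
X^0\times C^5(\mathcal C)\ni(u,\pi)\mapsto u_t-(A_{\pi,\eps}(u)u_y)_y\in Y^0
\]
is surjective at this pair.

\begin{lem}\label{Lpers}
(a) Let $(v,\pi)$ be transversal for $\eps=0$. For all sufficiently small $\eps$, a given neighborhood of $(v,\pi)$ contains a transversal pair whose constitutive function is a polynomial.

(b) If $(v,\pi)$ is not transversal, there is a smooth even $\psi\ne0$ on $\Pi$ with $L^*\psi=0$ and $\psi\circ S=\lambda^{-1}\psi$, such that $\int_\cA\psi\cdot q=0$ for all $q$ obtained by varying $\pi$. For fixed $t$, $\psi$ and $\psi_y$ decay faster than any power of $y$.
\end{lem}
\begin{proof}
(a) Since $L$ is Fredholm and polynomials are dense, the derivative is already surjective on $X^0\times\mathcal Z$ for a finite-dimensional space $\mathcal Z$ of polynomials. Its kernel there is finite-dimensional. By the implicit function theorem, for every $(\tilde\pi,\eps)$ near $(\pi,0)$ there is a solution near $v$ whose constitutive function differs from $\tilde\pi$ by a small element of $\mathcal Z$. Take $\tilde\pi$ to be a polynomial. The solution is smooth on $\Pi$ by Schauder estimates. Nonconstancy on the two axes and surjectivity are open conditions.

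(b) The range of the derivative is closed, as it contains that of $L$. So it is annihilated by some even $\psi\neq0$ in $L^{p'}(\cA)$, which we extend by $\psi\circ S=\lambda^{-1}\psi$. Testing with $\sum_k\phi\circ S^k$ shows that $\int_\Pi\psi\cdot L\phi=0$ for all $\phi\in C_c^\infty(\Pi)$, including those whose support meets $\{t=0\}$. Near a point $(0,y)$, $y\neq0$, extend the coefficients smoothly and $\psi$ by zero to $t>0$. Then $L^*\psi=0$ in distributions, so $\psi$ is smooth and vanishes to infinite order at $t=0$. The decay follows by scaling.
\end{proof}

\begin{prop}\label{Ploc}
If \eqref{QL} has a singular solution, then it blows up in every dimension $N\ge1$.
\end{prop}
\begin{proof}
We work with radial functions on $(-1,0)\times\Omega$ and write $y=|{\bf y}|-1$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$, and let $\chi_j=\chi(2^jy)$. Fix $u_*\in O$ and put $u^0=\chi_0v+(1-\chi_0)u_*$. Let $\mathcal X$ be the space of radial functions which satisfy the Neumann condition and have finite norm
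\[
\|\phi\|_{\mathcal X}=\|\chi(\rho)\phi\|_{X_\nu}+\|(1-\chi(\rho))\phi\|_{W^{2,1}_p}.
\]
Define $\mathcal Y$ likewise with $Y_\nu$ and $L^p$. By embedding and scaling,
\begin{equation}\label{emb}
|\phi|+\rho|\nabla\phi|\le C\rho^\nu\|\phi\|_{\mathcal X}.
\end{equation}
For $\mathcal P(u)=u_t-\div(A(u)\nabla u)$ write $\mathcal P(u^0+\phi)=\mathcal P(u^0)+L^0\phi+\mathcal N(\phi)$, where $L^0$ is the linearization. We have $|\mathcal P(u^0)|\le C/\rho$, since near $y=0$ only the term $-\frac{N-1}{1+y}A(v)v_y$ remains. From \eqref{emb} and $\nu>0$ we get, for small arguments,
\[
\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_{\mathcal Y}\le C(\|\phi\|_{\mathcal X}+\|\tilde\phi\|_{\mathcal X})\|\phi-\tilde\phi\|_{\mathcal X}.
\]
Let $\mathcal R_0$ solve the Neumann problem, with zero value at $t=-1$, for the operator $\partial_t-A(\chi_4u_*+(1-\chi_4)u^0)\Delta$, whose coefficients are smooth. Extending $\chi_2q$ by zero, put
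\[
\mathcal Tq=\chi_1\mathcal R(\chi_2q)+(1-\chi_3)\mathcal R_0((1-\chi_2)q).
\]
Then $\mathcal T:\mathcal Y\to\mathcal X$ is bounded and $L^0\mathcal Tq=q+\mathcal Kq$. The remainder $\mathcal Kq$ consists of terms of order at most one with bounded coefficients, and of the term $-\frac{N-1}{1+y}\chi_1(A'(v)\mathcal R(\chi_2q))v_y$. Hence $|\mathcal Kq|\le C\rho^{-1}\|q\|_{\mathcal Y}$.

Because $\nu<1$, the $\mathcal Y$-norm of $1_{\{t>-2T\}}\rho^{-1}$ tends to $0$ with $T$. For small $T$ the map
\[
q\mapsto-1_{\{t>-2T\}}\big(\mathcal P(u^0)+\mathcal Kq+\mathcal N(\mathcal Tq)\big)
\]
is therefore a contraction of a small ball in $\mathcal Y$. With its fixed point $q$, the function $u=u^0+\mathcal Tq$ solves \eqref{QL} for $t>-2T$ and stays in a compact subset of $O$. By Schauder estimates it is smooth for $-T\le t\le0$, except where $\rho=0$. Now shift time by $T$. Properties (ii) and (iii) hold for $v$ by scaling, and carry over to $u$ by \eqref{emb}.
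\end{proof}

\section{Blow-up for the Maxwell-Stefan Equations}\label{Smain}
We can now prove the two main results.

\begin{theo}\label{T1}
Let $n\ge3$ and $\eps>0$. There are polynomials $f_{ij}=f_{ji}$ with
\[
0<f_{ij}\le(1+\eps)f_{kl}\quad\mbox{on }\overline\cD\quad\mbox{for all } i\neq j,\ k\neq l,
\]
such that the ideal Maxwell-Stefan system \eqref{MS} blows up in every dimension $N\ge1$.
\end{theo}
\begin{proof}
Let $n=3$, and take the frictions $f$ and the singular solution $\x$ from the ternary example. By \eqref{ratio} we may assume that the required inequalities hold strictly. The solution maps $\{t<0,\,y>0\}/S$ diffeomorphically onto an open annulus, and its flux does not vanish there. A variation $\dot f$ of the frictions changes the flux by $-K_f^{-1}K_{\dot f}{\bf J}$. By the surjectivity noted in the example, this can be any smooth $E$-valued function with compact support modulo $S$ and the scaling of a flux. A function $\psi$ as in Lemma~\ref{Lpers}(b) would thus have $\psi_y=0$, and would vanish by its decay. So $(\x,f)$ is transversal, and by Lemma~\ref{Lpers}(a) we may take $f$ to be polynomial.

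For $n>3$, split the third species and its flux into $n-2$ equal parts. Give each part the frictions $f_{13}$ and $f_{23}$ with the first two species, and $f_{12}$ with the other parts, all evaluated at $(x_1,x_2,1-x_1-x_2)$. This again gives a singular solution. Proposition~\ref{Ploc} finishes the proof.
\end{proof}

\begin{theo}\label{T2}
Let $n\ge6$. There are constants $f_{ij}=f_{ji}>0$, taking only two values, and a polynomial $g^E$, convex on $\overline\cD$, such that the Maxwell-Stefan system \eqref{MS} blows up in every dimension $N\ge1$.
\end{theo}
\begin{proof}
By the same splitting it suffices to treat $n=6$. Five species form a group, which is diluted by a sixth one with little friction. The degree of dilution will act as a variable mobility within the group. Accordingly, let $f_{ij}=1$ for $i,j\le5$ and $f_{i6}=\delta$.

\smallskip\noindent
\emph{Step 1: coordinates moving with the group.} Write $x_i=z_i/\theta$ for $i\le5$, with $\sum_iz_i=1$ and $x_6=1-1/\theta$. Put $\tilde g(\theta,z)=\theta g(\x)$. Thus $g$ and $\tilde g$ are restrictions of the same $1$-homogeneous function to two hyperplanes. In particular, one is strongly convex if the other is. Moreover $\mu_6=\tilde g_\theta$, and $(\mu_1,\ldots,\mu_5)=\tilde g_z$ modulo $\e\in\R^5$. With $Z={\rm diag}\,z-z\otimes z$, consider the system
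\begin{equation}\label{lagr}
\begin{aligned}
z_t+j_m&=0,& j&=-\frac{Z\,\partial_m\tilde g_z}{\theta(1+\delta(\theta-1))},\\
\theta_t-w_m&=0,& w&=\frac{\theta-1}{\delta\theta}\,\partial_m\tilde g_\theta
\end{aligned}
\end{equation}
with space variable $m$. We claim that a singular solution of \eqref{lagr} yields one of \eqref{MS}.

Put $y=\int_0^m\theta\,dm$. Then $y_m=\theta$ and $y_t=w$ are smooth on $\Pi$. So $(t,m)\mapsto(t,y)$ is a diffeomorphism of $\Pi$ which commutes with $S$ and with the reflection, and $\partial_y=\theta^{-1}\partial_m$. The mass balances hold with $J_i=x_iw+j_i$ for $i\le5$ and $J_6=-w/\theta$. For these fluxes the force balances read
\[
x_6\partial_y\mu_6=\delta w/\theta,\qquad
x_i\partial_y\mu_i=-(\theta^{-1}+\delta x_6)j_i-\delta x_iw\quad(i\le5).
\]
The first is the formula for $w$. The sum of the others follows from it by the Gibbs-Duhem relation. Subtracting $z_i$ times this sum from the $i$-th equation leaves the formula for $j_i$. This proves the claim.

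\smallskip\noindent
\emph{Step 2: scaling.} Let $\iota$ be a real-linear isometry of $\C^2$ onto $\{\e\}^\perp\subset\R^5$. Put
\[
z=\e/5+\eps\,\iota u,\qquad\delta=5\eps^3,\qquad
\tilde g=5\eps^2\Big(H(u)+\eps\big(\tfrac12\theta^2-\theta\Lambda(u)\big)\Big).
\]
The equation for $\theta$ in \eqref{lagr} becomes the one in \eqref{limit}. The equation for $z$ becomes
\[
u_t=\partial_m\Big(\frac{5\,\iota^*Z\iota}{\theta(1+\delta(\theta-1))}\,\partial_m\big(\nabla H-\eps\theta\nabla\Lambda\big)\Big).
\]
This depends smoothly on $\eps$ and reduces to \eqref{limit} at $\eps=0$. We take $\pi=(H,\Lambda)$, restricted to a large closed ball $\mathcal B$, as the constitutive function.

\smallskip\noindent
\emph{Step 3: the solution from Proposition~\ref{Pconvex} is transversal.} We again write $y$ for the space variable. Suppose that $\psi=(\psi_1,\psi_2,\psi_\theta)$ is as in Lemma~\ref{Lpers}(b). Let $\mathcal F=\{t<0,\ \xi>\xi_*\}$ with $\xi_*$ large. By Proposition~\ref{Pconvex}(b), in $\mathcal F$ the operator $L$ maps $(\phi_1,\phi_2,\phi_\theta)$ to
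\[
\big((\partial_t-a_1\partial_y^2)\phi_1+a_0\,\partial_y(\phi_\theta\,k),\ (\partial_t-a_2\partial_y^2)\phi_2,\ (\partial_t-a_3\partial_y^2)\phi_\theta\big),
\]
where the $a_i$ are positive constants and $k=\partial_yv_1$ solves $k_t=a_1k_{yy}$.

The function $v_1$ maps $\mathcal F/S$ diffeomorphically onto an open annulus, which it does not meet for $|\xi|\le\xi_*$. Vary $\Lambda$ by $\eta(u_1)$, or $H$ by $\Re(\overline{\eta(u_1)}u_2)$, where $\eta$ is a real or complex test function on this annulus. Up to a constant factor this produces $\partial_y^2\eta(v_1)$ in the third or in the second component, respectively, and nothing else. Hence $\partial_y^2\psi_\theta=\partial_y^2\psi_2=0$ in $\mathcal F$, and by decay $\psi_\theta=\psi_2=0$ there. The equation $L^*\psi=0$ then reduces to
\[
\partial_t\psi_1+a_1\partial_y^2\psi_1=0,\qquad \Re(\bar k\,\partial_y\psi_1)=0\quad\mbox{in }\mathcal F .
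\]
Since $k(0,y)$ is a nonzero multiple of $y^{2i\omega-1}$, we have $|k|\sim y^{-1}$ and $\Im(\bar kk_y)\sim y^{-3}$ in $\mathcal F$. So $\partial_y\psi_1=i\ell k$ with a real, rapidly decaying $\ell$, and
\[
0=(\partial_t+a_1\partial_y^2)(\ell k)=(\ell_t+a_1\ell_{yy})k+2a_1(\ell k_y)_y .
\]
Multiplying by $\bar k$ and taking imaginary parts gives $(\ell\,\Im(\bar kk_y))_y=0$. Thus $\ell=0$, and $\psi=0$ in $\mathcal F$.

By Proposition~\ref{Pconvex}(a), the function $(-t)^{1/2}((-t)^{-i\omega}(\psi_1,\psi_2),\psi_\theta)$ satisfies, in the variables $(\ln(-t),\xi)$, a linear system whose coefficients depend on $\xi$ only. It is periodic in $\ln(-t)$. Each Fourier coefficient solves a regular linear system of ordinary differential equations in $\xi$ and vanishes for $\xi>\xi_*$. Hence $\psi=0$ everywhere, a contradiction.

\smallskip\noindent
\emph{Step 4: the Gibbs energy.} For small $\eps>0$, Lemma~\ref{Lpers}(a) provides a transversal singular solution of \eqref{lagr}, with polynomials $H,\Lambda$ close to the original functions. Let $[\theta_-,\theta_+]\subset(1,\infty)$ contain the range of $\Theta$ in its interior. On $\mathcal B\times[\theta_-,\theta_+]$ the Hessian of $\tilde g/(5\eps^2)$ is
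\[
\begin{pmatrix}H''+O(\eps)&O(\eps)\\ O(\eps)&\eps\end{pmatrix},
\]
which is positive definite for small $\eps$. Fix such an $\eps$. Then $g$ is strongly convex on the corresponding compact convex set $\mathcal C\subset\cD$.

Multiplying $g$ and all $f_{ij}$ by the same constant does not change the equations. So we may assume that $g-\sum_ix_i\ln x_i$ is strongly convex on $\mathcal C$. By Lemma~\ref{Lext} it extends from $\mathcal C$ to a smooth strongly convex function $g^E$ on $\overline\cD$. Now regard $g^E\in C^5(\overline\cD)$ as the constitutive function in \eqref{lagr}. Its variations include the polynomial variations of $H$ and $\Lambda$, so the solution is still transversal. A second application of Lemma~\ref{Lpers}(a) makes $g^E$ a polynomial, still convex on $\overline\cD$. Step 1 and Proposition~\ref{Ploc} complete the proof.
\end{proof}

\section{Final Remarks}
Theorem~\ref{T1} and the binary example decide global existence in the general setting of \cite{B11}. For every $N\ge1$, smooth positive solutions are global for all admissible data if and only if $n=2$. Our solutions dissipate the Gibbs energy, and all concentrations stay bounded away from zero, so these a priori bounds cannot imply regularity.

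Theorem~\ref{T1} also shows that the constancy of the diffusivities cannot be dropped from the ternary result in \cite{Btern}. The value $\eps=0$ is impossible in Theorem~\ref{T1}. If all frictions equal the same function $f(\x)$, each $x_i$ solves $\partial_tx_i=\div(f^{-1}\nabla x_i)$ and is H\"older continuous by the De Giorgi-Nash theorem.

Propositions~\ref{Pscalar} and~\ref{Ploc} show that the single complex equation $u_t=\div(a(|u|)\nabla u)$ blows up in every dimension, with $|\arg a|$ as small as we wish. For $N=2$ this answers the fourth question in \cite{M2}.

The constitutive functions above are constructed for the purpose, and we make no claim about measured material data or about stability of the blow-up. Two cases are not covered: mixtures which are ideal and have constant diffusivities at the same time, and non-ideal mixtures of three to five species with constant diffusivities.

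\begin{thebibliography}{99}
\bibitem{Am} H. Amann, Dynamic theory of quasilinear parabolic equations II. Reaction-diffusion systems, Differential Integral Equations 3 (1990), 13--75.
\bibitem{AEK} P. Auscher, M. Egert, B. W. Kosmala, Singular solutions to parabolic equations in one space dimension, arXiv:2609.17351.
\bibitem{AM} D. Azagra, C. Mudarra, Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$, Proc. London Math. Soc. 114 (2017), 133--158.
\bibitem{B11} D. Bothe, On the Maxwell-Stefan approach to multicomponent diffusion, in: Parabolic Problems, Progr. Nonlinear Differential Equations Appl. 80, Birkh\"auser, 2011, 81--93.
\bibitem{Badd} D. Bothe, Global strong solutions for Maxwell-Stefan diffusion with additive friction coefficients, arXiv:2609.06732.
\bibitem{Btern} D. Bothe, Global strong solutions for the ternary Maxwell-Stefan diffusion system, arXiv:2610.00162.
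\bibitem{Bdark} D. Bothe, Global strong solutions for the affine Darken class of Maxwell-Stefan diffusion systems, arXiv:2610.00166.
\bibitem{BRZ} M. Braukhoff, C. Raithel, N. Zamponi, Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure, J. Math. Pures Appl. 166 (2022), 30--69.
\bibitem{Ei} S. D. Eidelman, Parabolic Systems, North-Holland, 1969.
\bibitem{HJT} X. Huo, A. J\"ungel, A. E. Tzavaras, Weak-strong uniqueness for Maxwell-Stefan systems, SIAM J. Math. Anal. 54 (2022), 3215--3252.
\bibitem{JS} A. J\"ungel, I. V. Stelzer, Existence analysis of Maxwell-Stefan systems for multicomponent mixtures, SIAM J. Math. Anal. 45 (2013), 2421--2440.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{M1} C. Mooney, Finite time blowup for parabolic systems in two dimensions, Arch. Ration. Mech. Anal. 223 (2017), 1039--1055.
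\bibitem{M2} C. Mooney, Singularities of complex-valued solutions to linear parabolic equations, arXiv:1805.02419.
\bibitem{SJM} J. Star\'a, O. John, J. Mal\'y, Counterexample to the regularity of weak solution of the quasilinear parabolic system, Comment. Math. Univ. Carolin. 27 (1986), 123--136.
\bibitem{Ta} C. H. Taubes, Gauge theory on asymptotically periodic 4-manifolds, J. Differential Geom. 25 (1987), 363--430.
\bibitem{Wh} H. Whitney, Differentiable even functions, Duke Math. J. 10 (1943), 159--160.
\end{thebibliography}
\end{document}
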